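\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\DT}{\Omega_{\rm DT}}

\title{Toric 5D BPS Quivers Have Only Elementary Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duan, Ghim and Yi obtained KK towers of $D=5$ theories from the Coulomb branch formula, numerically and under the hypothesis that only the nodes carry quiver invariants. They also asked whether the $L^2$ index is the common part of the Donaldson-Thomas (DT) invariants at $y$ and $y^{-1}$. We prove that these two prescriptions agree for every charge and every generic chamber, for any consistent brane tiling whose toric diagram has an interior point. To do so we determine all single-center indices of the DT spectrum. Apart from the nodes, they are supported on the D0 and D2-D0 states that can escape to infinity. This proves the toric case of a conjecture of Beaujard, Manschot and Pioline, and a formula proposed by Mozgovoy and Pioline.
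\end{abstract}

\tableofcontents

\section{$D=5$ BPS Quivers and Their Centers}

M-theory on a toric Calabi-Yau cone $\cX_0$ engineers a five-dimensional field theory. On a circle, its BPS particles are ground states of the quiver quantum mechanics of D0 branes probing the cone \cite{CDZ}. The nodes are fractional branes, and the rank vector $\delta=(1,\dots,1)$ is one unit of KK momentum.

One would like to build every particle as a multi-center bound state of the nodes. For a general quiver this is impossible. The Coulomb branch formula of Manschot, Pioline and Sen \cite{MPS1,MPS2} needs an extra input for each rank vector, called the quiver invariant or single-center index \cite{Bena,LWY}. The superpotential enters only through these inputs.

Duan, Ghim and Yi \cite{DGY} set the extra inputs to zero for $D=5$ BPS quivers, and recovered the expected neutral and electric KK towers for small rank vectors. They also noticed that the DT invariant of D0 branes gives the physical index if one keeps only its common part with its reflection under $y\to y^{-1}$, a rule that goes back to Ref.~\cite{LY}. They left open how far either rule extends. We show that the two rules coincide for all toric theories of positive rank.

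\subsection{Brane Tilings}\label{tilings}

The quiver $Q$ is drawn on a torus, dual to the tiling. The superpotential $W$ is the signed sum of its faces, and $J$ is the Jacobi algebra. An arrow $a$ runs from $s(a)$ to $t(a)$, and $e_j$ is the rank vector of node $j$. We put
\begin{equation}
\chi(d,e)=\sum_j d_je_j-\sum_a d_{s(a)}e_{t(a)},\qquad \langle d,e\rangle=\chi(e,d)-\chi(d,e).
\end{equation}
An \emph{$R$-charge} is a real function $R_a$ on arrows whose sum on each face is $2$. It is \emph{anomaly-free} if $\sum_{a\ni j}(1-R_a)=2$ at each node. The tiling is \emph{consistent} if it has an anomaly-free $R$-charge with all $R_a>0$, and \emph{geometrically consistent} if it has one with all $0<R_a<1$.

Let the toric diagram $\Delta$ have $r$ interior and $b$ boundary lattice points, so that $r$ is the rank of the field theory. Throughout, the tiling is consistent and $r\ge1$. We use the following standard facts \cite{Bro,Boc,Gul,IU2}.
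\begin{itemize}
\item $J$ is a 3-Calabi-Yau noncommutative crepant resolution of $\cX_0$. The finite-dimensional modules supported at the apex are the nilpotent ones.
\item Each arrow lies on two zigzag paths, which are oriented cycles of $Q$. The homology classes of the zigzags are the normals to the primitive boundary segments of $\Delta$.
\item Every arrow lies in a perfect matching, and every lattice point of $\Delta$ is realized by one. The number of times a closed path meets a matching is an affine function of that lattice point.
\end{itemize}
A nonnegative affine function on $\Delta$ that vanishes at an interior point is zero. Hence
\begin{equation}\label{acyclic}
\text{every oriented cycle meets every matching at an interior point.}
\end{equation}
A face meets such a matching only once, so it cannot visit a node twice. In particular, $Q$ has no arrow from a node to itself.

\subsection{Branes That Can Escape}

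Let a side $\nu$ of $\Delta$ have $K_\nu$ primitive segments. Its zigzags cut the torus into $K_\nu$ strips, with indicator vectors $\beta^\nu_1,\dots,\beta^\nu_{K_\nu}$. The side corresponds to a toric curve $C_\nu\subset\cX_0$ of $A_{K_\nu-1}$ singularities. Away from the apex, the simple modules over $C_\nu$ have rank vectors $\beta^\nu_k$, and those over smooth points have rank vector $\delta$ \cite[\S3]{Des}.

Let $\cZ$ be the set of rank vectors that are constant on the strips of some side. It contains $\N\delta$, contains no node, and lies in the kernel of $\langle\,,\rangle$. A stable module is supported at one point of $\cX_0$, so it is nilpotent unless its rank vector is in $\cZ$. Let $\cR\subset\cZ$ consist of the D2-D0 charges
\begin{equation}
n\delta+\beta^\nu_k+\beta^\nu_{k+1}+\dots+\beta^\nu_{k'-1},\qquad n\ge0,\quad k\ne k'\in\mathbb Z/K_\nu .
\end{equation}

\section{Which Indices Are Compared?}

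We use the slope $\mu(d)=\theta(d)/|d|$, where $|d|=\sum_jd_j$. Proper submodules of a stable module have smaller slope. We call $\theta$ generic if only proportional vectors have equal slopes. When discussing a single $d$ we normalize $\theta(d)=0$.

\subsection{The DT Invariant and Its Common Part}

Let $\cM^\theta_d$ be the moduli space of semistable representations of $Q$, with no relations imposed. It has a projective map $\pi$ to the affine variety $\cM_d$ of semisimple representations. Let $\IC^\theta_d$ be its intersection complex, normalized to be perverse of weight zero, if stable representations exist. Otherwise let $\IC_d^\theta=0$.

Write $\phi$ for the vanishing cycle functor of $\Tr W$. The BPS sheaf $\phi\,\IC^\theta_d$ is supported on semistable $J$-modules, and \cite{DM}
\begin{equation}
\DT(d;\theta;y)=\sum_{k,w}(-1)^k y^w\dim{\rm Gr}_w H^k_c(\cM^\theta_d,\phi\,\IC_d^\theta),
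\end{equation}
where ${\rm Gr}_w$ is the part of weight $w$. If $\DT=\sum_kc_k(-y)^k$, the index proposed in Ref.~\cite{DGY} is the common part
\begin{equation}
\cI(d;\theta;y)=\sum_k\min(c_k,c_{-k})(-y)^k .
\end{equation}
Descombes \cite[Theorem 3.8]{Des} determined $\DT$ up to a term symmetric under $y\to y^{-1}$. For $d\notin\N\delta$ his result gives
\begin{equation}\label{asym}
\DT(d;\theta;y)-\DT(d;\theta;y^{-1})=\begin{cases}y^{-1}-y,&d\in\cR,\\0,&d\notin\cR.\end{cases}
\end{equation}
The symmetric term carries all the wall-crossing, and it is our subject.

\subsection{The Coulomb Branch Formula}

We recall the formula of Ref.~\cite[\S2]{MPS2}. For ordered charges $\alpha_1,\dots,\alpha_n$ with sum $d$, put $\alpha_{ij}=\langle\alpha_i,\alpha_j\rangle$ and $c_i=\theta(\alpha_i)-|\alpha_i|\mu(d)$. Let $F_\theta(\alpha_1,\dots,\alpha_n)$ count the critical points of
\begin{equation}\label{V}
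V=-\sum_{i<j}\alpha_{ij}\log(z_j-z_i)-\sum_ic_iz_i,\qquad z_1<\dots<z_n,
\end{equation}
modulo translation, each with the sign of its Hessian determinant. For $n=1$ it is $1$.

The parameters in \eqref{V} must be made generic. Following Ref.~\cite[\S2.5]{MPS2}, one first deforms the pairing by a small fixed skew form. One then adds much smaller numbers to the individual $\alpha_{ij}$ and $\theta(\alpha_i)$. It is argued there that the outcome does not depend on these choices. To have an unambiguous definition, we average $F_\theta$ over the second deformation, using independent uniform variables on a small symmetric interval.

Let $x^dx^e=(-y)^{\langle d,e\rangle}x^{d+e}$. Let the inputs $s_d$ lie in a commutative $\mathbb Q$-algebra $\Lambda$ with Adams operations $\psi_m$, extended by $\psi_my=y^m$ and $\psi_mx^d=x^{md}$. For any collection of indices $\Omega(d)$, set
\begin{equation}
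L[\Omega]=\sum_{m\ge1}\frac1m\psi_m\Big(\sum_d\frac{\Omega(d)\,x^d}{y^{-1}-y}\Big).
\end{equation}
The Coulomb branch formula defines $\Omega(d;\theta)$ by
\begin{equation}\label{MPS}
L[\Omega(\,\cdot\,;\theta)]=\sum_{n\ge1}\sum_{\alpha_1,\dots,\alpha_n}F_\theta(\alpha_1,\dots,\alpha_n)\,a_{\alpha_1}\cdots a_{\alpha_n},
\end{equation}
where $a_\alpha$ is the degree $\alpha$ term of $L[s+h]$.

The correction $h_d$ is a universal polynomial in the $\psi_ms_e$ with $e<d$. Its coefficients are rational functions of $y$ that are symmetric under $y\to y^{-1}$ and vanish at $y=\infty$. They are fixed by requiring $\Omega(d;\theta)$ to be a Laurent polynomial at one chosen generic $\theta$, with the inputs treated as formal variables. This polynomial is symmetric, because reversing the order of the charges multiplies $F_\theta$ by $(-1)^{n-1}$. Inputs that depend on $y$ are substituted afterwards, with $\psi_ms_e=s_e(y^m)$.

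Two choices of input concern us. We write $\Omega_C(d;\theta;y)$ for the output when $s_{e_j}=1$ and all other $s_d$ vanish. This is the routine of Ref.~\cite{DGY}. We write $\Omega_S(d;y)$ for the inputs whose output is $\DT$. They are unique, since \eqref{MPS} is triangular.

\subsection{The Result}

\begin{theorem}
For every consistent brane tiling with $r\ge1$,
\begin{equation}\label{main1}
\Omega_S(d;y)=\begin{cases}1,&d=e_j,\\-y^3-(b-3)y,&d=n\delta,\ n\ge1,\\-y,&d\in\cR,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Moreover, for every $d\neq0$ and every generic $\theta$,
\begin{equation}\label{main2}
\cI(d;\theta;y)=\Omega_C(d;\theta;y).
\end{equation}
In particular, $\Omega_C(n\delta;\theta;y)=-r(y+y^{-1})$ for all $n\ge1$.
\end{theorem}

Beaujard, Manschot and Pioline \cite{BMP} conjectured that, for local del Pezzo surfaces, $\Omega_S$ vanishes away from the nodes and D0 branes. Mozgovoy and Pioline \cite{MP} proposed the second line of \eqref{main1}. These values are used as input in recent work \cite{ACFM}. We know of no earlier proof for any geometry with $r\ge1$.

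The closest proved results concern \emph{attractor} indices. These were determined for local $\mathbb P^2$ by Bousseau, Descombes, Le Floch and Pioline \cite{BDLP}. Xing \cite{Xing} determined them for one quiver of each toric del Pezzo surface and of ${\rm PdP}_2$; see also Ref.~\cite{LPR} for $\mathbb F_0$. Attractor indices include the multi-center scaling solutions, so their vanishing does not by itself give \eqref{main1}. Sections \ref{coulomb} and \ref{higgs} separate the two contributions, and Sections \ref{charged} and \ref{towers} compute the single-center one.

\section{Coulombic Counting at Large $y$}\label{coulomb}

For each generic $\theta$, a series $B=1+\sum_{d\ne0}B_dx^d$ with $B_d\in\Lambda((y^{-1}))$ has a unique factorization
\begin{equation}\label{B}
B=\prod_{\mu\ \rm decreasing}\exp\big(-L[\Omega]_\mu\big),
\end{equation}
where the subscript selects the terms of slope $\mu$. We call the $\Omega(d)$ the indices of $B$ at $\theta$. Thus $B$ is the inverse of the usual wall-crossing product.

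\begin{proposition}\label{decay}
The Coulomb branch indices with inputs $s_d\in\Lambda$ are the indices of a single series $B[s]$, independent of $\theta$. As $y\to\infty$,
\begin{equation}\label{KL}
B[s]_d=y^{-1}s_d+O(y^{-2}).
\end{equation}
\end{proposition}

\begin{proof}
Insert \eqref{MPS} into \eqref{B}, and label the $n$ centers in each term. Expanding the exponentials gives $1/n!$ times a sum over partitions of the labels into blocks. Each block contributes $-F_\theta$, summed over its internal orderings, and the blocks are arranged by decreasing slope.

Blocks of equal slope commute, so we may arrange them by their deformed slopes. The random deformations inside disjoint blocks are independent, so the average may be taken last. Therefore
\begin{equation}
B[s]=1+\sum_{n\ge1}\sum_{\alpha_1,\dots,\alpha_n}\overline D(\alpha_1,\dots,\alpha_n)\,a_{\alpha_1}\cdots a_{\alpha_n},
\end{equation}
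where $\overline D$ is the average of the sum $D$ in \eqref{D}.

By Lemma \ref{degree} of Appendix \ref{appA}, $\overline D$ is independent of $\theta$ and vanishes if $\kappa=\sum_{i<j}\langle\alpha_i,\alpha_j\rangle$ is positive. The product of the $x^{\alpha_i}$ supplies a factor $(-y)^\kappa$, and $a_\alpha=(-y^{-1}s_\alpha+O(y^{-2}))x^\alpha$. So every term with $n\ge2$ is $O(y^{-2})$. For $n=1$ we have $\overline D=-1$.
\end{proof}

This decay determines the whole formula, by the argument that characterizes Kazhdan-Lusztig bases \cite{KaLu}.

\begin{lemma}\label{unique}
Let $B_d-B'_d=O(y^{-2})$ for all $d$. Suppose that for each $d$ there is a generic $\theta$ at which the $d$-th indices of both series are symmetric Laurent polynomials. Then $B=B'$.
\end{lemma}

\begin{proof}
If the series agree below $d$, then $\Omega(d)-\Omega'(d)=(y-y^{-1})(B_d-B_d')$. This is a symmetric Laurent polynomial of order $y^{-1}$, so it vanishes.
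\end{proof}

As a first application, let $s'$ be supported on the kernel of $\langle\,,\rangle$. Then $\exp(-L[s'])$ is central, and Lemma \ref{unique} gives
\begin{equation}\label{central}
B[s+s']=B[s]\exp(-L[s']).
\end{equation}
So an input in the kernel is added to the index of its own charge and affects nothing else.

\section{Where Do Single Centers Sit?}\label{higgs}

Let $S_d$ be the weight zero intersection complex of $\cM_d$ if $Q$ has a simple representation of rank $d$. Otherwise let $S_d=0$.

\begin{proposition}\label{IC}
$\Omega_S(d;y)$ is the weight polynomial of $H_c(\cM_d,\phi S_d)$.
\end{proposition}

We prove this at $W=0$, at the level of sheaves, and turn on $W$ at the end. The Grothendieck groups of monodromic mixed Hodge modules on the $\cM_d$ form a $\lambda$-ring, under convolution along the direct sum maps \cite{MR,DM}. These maps are finite, so convolution preserves weights. With rational coefficients the ring is therefore $\Lambda[y^{\pm1}]$, where $\Lambda$ is spanned by pure modules of weight zero. Here $y=-\mathbb L^{1/2}$ has weight one, and $\mathbb L$ is the class of the affine line.

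Write $[Y]$ for the class of the compactly supported direct image of $\mathbb Q_Y$ under a map $Y\to\cM_d$. If the image has dimension $e$ and the fibers have dimension at most $f$, then $[Y]=O(y^{e+2f})$. Let ${\rm Rep}_d$ be the space of representations and $G_d$ the gauge group, and put
\begin{equation}
\cA=\sum_d(-y)^{\chi(d,d)}\frac{[{\rm Rep}_d]}{[G_d]}\,x^d .
\end{equation}
The relative integrality and wall-crossing theorems \cite{MR}, \cite[Theorems A and B]{DM} say that the indices of $\cA^{-1}$ at any generic $\theta$ are the classes of $\pi_*\IC^\theta_d$. By relative hard Lefschetz, these are symmetric Laurent polynomials in $y$.

The next lemma combines Reineke's M\"obius inversion in the Hall algebra \cite{Rei} with a dimension count like that of Ref.~\cite{MR}.

\begin{lemma}\label{mobius}
$(\cA^{-1})_d=y^{-1}S_d+O(y^{-2})$.
\end{lemma}

\begin{proof}
Expand in powers of $\cA-1$. The usual Hall algebra computation gives
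\begin{equation}
(\cA^{-1})_d=(-y)^{\chi(d,d)}\sum_{k\ge1}(-1)^k\frac{[{\rm Fl}_k]}{[G_d]},
\end{equation}
where ${\rm Fl}_k$ parametrizes $M\in{\rm Rep}_d$ with a chain of subrepresentations $0=N_0\subsetneq\dots\subsetneq N_k=M$.

Suppose $M$ is not semisimple. Let $N_i$ be the first term not contained in its socle, and put $T=N_i\cap{\rm soc}\,M$. Then $T\ne0$ and $N_{i-1}\subset T\subsetneq N_i$. Delete $T$ from the chain if it equals $N_{i-1}$, and insert it otherwise. This constructible involution changes $k$ by one. Hence only semisimple $M$ contribute.

Consider the stratum where $M=\bigoplus_iE_i^{\oplus n_i}$, with the $E_i$ distinct simple representations of rank vectors $d^i$. Put $\chi_{ij}=\chi(d^i,d^j)$. Then $\chi_{ii}\le1$, and $\chi_{ij}\le0$ for $i\ne j$. The stratum has dimension $\sum(1-\chi_{ii})$. The orbit of $M$ has dimension $\dim G_d-\sum n_i^2$, and its varieties of chains have dimension at most $\sum n_i(n_i-1)/2$. So the contribution has weight at most
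\begin{align}
\chi(d,d)+\sum_i(1-\chi_{ii}-n_i^2-n_i)&\le\sum_i\big((n_i^2-1)(\chi_{ii}-1)-n_i\big)\nonumber\\
&\le-\sum_in_i .
\end{align}
This is at most $-2$ unless $M$ is simple.

The simple locus is smooth of dimension $1-\chi(d,d)$. It contributes its normalized constant sheaf, extended by zero, times $1/(y-y^{-1})$. That extension differs from $S_d$ by terms of negative weight.
\end{proof}

\begin{proof}[Proof of Proposition \ref{IC}]
Proposition \ref{decay} and Lemmas \ref{unique} and \ref{mobius} give $\cA^{-1}=B[S]$. Thus $\pi_*\IC^\theta_d$ is the Coulomb branch index with inputs $S_d$. Now apply the map that takes a sheaf to the weight polynomial of $H_c(\phi\,\cdot\,)$. By the Thom-Sebastiani theorem it is a homomorphism of $\lambda$-rings \cite{DM}. It takes $\pi_*\IC^\theta_d$ to $\DT(d;\theta;y)$, because $\phi$ commutes with proper direct images.
\end{proof}

If $S_d\neq0$, then $\pi$ is birational, since simple representations are stable for every $\theta$. The decomposition theorem then shows that
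\begin{equation}\label{summand}
\phi S_d\ \text{ is a direct summand of }\ \pi_*\phi\,\IC^\theta_d\ \text{ for every generic }\theta .
\end{equation}
So we may study $\phi S_d$ in whichever chamber is convenient.

\section{States That Cannot Escape}\label{charged}

We work near the attractor point $\theta_d=\langle d,\cdot\,\rangle$.

\begin{proposition}\label{empty}
Suppose $d\notin\cZ$ and $d$ is not a multiple of a node. For generic $\theta$ close to $\theta_d$, there is no semistable $J$-module of rank $d$.
\end{proposition}

The proof uses the quadratic forms
\begin{equation}
q_R(d)=\sum_jd_j^2-\sum_a(1-R_a)\,d_{s(a)}d_{t(a)} .
\end{equation}
Such forms appear in the expected dimension arguments of Refs.~\cite{BMP,DP,BDLP,Xing}. The vanishing proofs there first find a perfect matching on which all stable modules vanish. The following bound does without that step.

\subsection{A Bound from $R$-Symmetry}

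\begin{lemma}\label{bound}
Let $\theta$ be close to $\theta_d$. If the moduli space of $\theta$-stable $J$-modules of rank $d$ is nonempty and projective, then $q_R(d)\le1$ for every $R$-charge $R\ge0$.
\end{lemma}

\begin{proof}
We may take $R$ rational. The moduli space is the critical locus of $\Tr W$ in the smooth space $Y$ of stable representations of $Q$. Scaling the arrows by $t^{R_a}$ gives an action of a cover of $\C^*$, under which $\Tr W$ has weight $2$. By projectivity, there is a fixed critical point $M$ to which no other critical point tends as $t\to0$. It is found by extremizing the weight of an ample line bundle.

Choose a linear equivariant slice at $M$, with coordinates $u_e$ of weights $\rho_e$. Fix $\tau>0$, and restrict to the subspace spanned by the directions with $\rho_e\ge\tau$. The origin is the only critical point on this subspace. The derivative $\partial\Tr W/\partial u_e$ has weight $2-\rho_e$ and no constant term, so it vanishes there unless $2-\rho_e\ge\tau$. An isolated zero needs at least as many equations as unknowns. Thus
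\begin{equation}
\#\{e:2-\rho_e\ge\tau\}\ \ge\ \#\{e:\rho_e\ge\tau\}.
\end{equation}
Integrate this over $\tau>0$, then over $\tau>2$, and add the two results. We obtain $\sum_e(\rho_e-1)\le0$.

The fixed module is graded, with the arrow $a$ raising degree by $R_a$. Shift the degrees to be nonnegative, and let $w_j$ be the sum of the degrees at node $j$. A variation of $a$ from degree $k$ to degree $l$ has weight $R_a+k-l$. A gauge variation has weight $k-l$. The stabilizer consists of scalars, so
\begin{equation}
\sum_e(\rho_e-1)=q_R(d)-1+\langle w,d\rangle .
\end{equation}
The parts $M_{>k}$ of degree above $k$ are submodules, because $R\ge0$. Their rank vectors integrate over $k>0$ to $w$. As $\theta$ is close to $\theta_d$, the module $M$ is $\theta_d$-semistable. Hence $\langle w,d\rangle=-\int_0^\infty\theta_d(M_{>k})\,dk\ge0$, and $q_R(d)\le1$.
\end{proof}

Appendix \ref{appB} proves an opposite inequality.

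\begin{lemma}\label{lattice}
Let the tiling be geometrically consistent. If $d\notin\N\delta$ and $d$ is not a node, then $q_R(d)>1$ for some $R$-charge $R\ge0$.
\end{lemma}

These two lemmas prove Proposition \ref{empty} for geometrically consistent tilings. Indeed, suppose it fails, and take the smallest vector on the ray of $d$ that has a semistable module. All its semistable modules are stable. They are nilpotent, since the ray avoids $\cZ$. Their moduli space is therefore closed in $\pi^{-1}(0)$, hence projective, and the two lemmas contradict each other.

\subsection{Other Toric Phases}

Every polygon has a geometrically consistent tiling \cite{Gul}, \cite[\S8]{Bro}. Any two consistent tilings with the same polygon are related by square moves and by adding or removing mass terms \cite[Theorem 2.5]{GK}. Mass terms do not change $J$. It remains to carry Proposition \ref{empty} across a square move, which is a mutation at a node $k$ with four arrows. The argument is the usual one for mutating stability conditions; see Ref.~\cite{Mou}.

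No 2-cycle passes through $k$. Its two arrows would be consecutive in a face, so by \eqref{acyclic} they would form the whole face. Their $R$-charges would then add up to $2$. But the four positive anomaly-free $R$-charges at $k$ already add up to $2$.

The theorem of Keller and Yang \cite{KY} therefore applies. It identifies the nilpotent modules of the mutated quiver with either of the two tilts at the simple module $E_k$ of that node, and it preserves $\langle\,,\rangle$.

Suppose $M$ violates Proposition \ref{empty}. It is nilpotent. If $\theta(e_k)>0$, then ${\rm Hom}(E_k,M)=0$, so $M$ lies in the tilt containing $E_k[-1]$. A subobject $N$ of $M$ in that tilt has $H^0(N)\subset M$, and $H^1(N)$ is a sum of copies of $E_k$. So $\theta(N)\le0$, and $M$ stays semistable. The case $\theta(e_k)<0$ is dual.

Only the $k$-th rank changes. Since $\theta(e_k)$ has the sign of $\langle d,e_k\rangle$ whenever the latter is nonzero, the new rank is
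\begin{equation}
d'_k=\min\Big(\sum_{j\to k}d_j,\ \sum_{k\to j}d_j\Big)-d_k .
\end{equation}
This involution fixes the multiples of $e_j$ for $j\ne k$, and negates those of $e_k$. It also matches the sets $\cZ$ of the two tilings. Indeed, at most one zigzag of a given side runs along tile $k$. If one does, the move carries it across the tile, and the formula gives $k$ the value of its new strip. If none does, $d'_k=d_k$.

So a counterexample in one phase gives a counterexample in the next. This proves Proposition \ref{empty}. \qed

\subsection{Reduction to Neutral Charges}

By Propositions \ref{IC} and \ref{empty} and by \eqref{summand}, $\Omega_S(d)=0$ unless $d\in\cZ$ or $d$ is a multiple of a node. No arrow joins a node to itself, so $\Omega_S(e_j)=1$ and $S_{me_j}=0$ for $m\ge2$. Since $\cZ$ lies in the kernel, \eqref{central} gives
\begin{equation}\label{split}
\DT(d;\theta;y)=\Omega_C(d;\theta;y)+\begin{cases}\Omega_S(d;y),&d\in\cZ,\\0,&d\notin\cZ.\end{cases}
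\end{equation}

\section{Neutral KK Towers}\label{towers}

It remains to prove that
\begin{equation}\label{positive}
\Omega_S(d;y)\ \text{ contains only positive powers of $y$, for }d\in\cZ .
\end{equation}
The sheaf $\phi S_d$ is perverse on an affine variety, so $H^k_c(\phi S_d)=0$ for $k<0$. It therefore suffices to show that $H^k_c(\phi S_d)$ is pure of weight $k$ and vanishes for even $k$.

\subsection{Pure D0 Branes}

For generic $\theta$ with $\theta(\delta)=0$, the stable modules $M_p$ of rank $\delta$ are the points $p$ of a toric crepant resolution $\cX$ of $\cX_0$. Appendix \ref{appC} shows that the BPS sheaf of rank $n\delta$ is the normalized constant sheaf on $\cX=\{M_p^{\oplus n}\}$. The compactly supported cohomology of $\cX$ is pure and even, with class $\mathbb L^3+(r+b-3)\mathbb L^2+r\mathbb L$. This recovers the known value \cite{MP,Des}
\begin{equation}\label{D0}
\DT(n\delta;\theta;y)=-y^3-(r+b-3)y-ry^{-1}.
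\end{equation}
The normalization shifts degrees by three, so the BPS cohomology is pure and odd. By \eqref{summand}, so is $H_c(\phi S_{n\delta})$.

\subsection{D2-D0 Branes}

Let $d\in\cZ\setminus\N\delta$ be constant on the strips of $\nu$. We first check that $\nu$ is unique. The vector $d$ jumps across every arrow of some zigzag $Z$ of this side. The zigzag classes span the plane and sum to zero, so $Z$ is crossed by zigzags of at least two other sides. For each $\nu'\ne\nu$, therefore, $d$ jumps across an arrow that lies on no zigzag of $\nu'$.

It follows that every semistable module of rank $d$ is supported over $C_\nu$. Choose a generic one-parameter group $\lambda$ of flavor symmetries that preserves $W$ and contracts $C_\nu$ to the apex. By \eqref{summand}, the support of $\phi S_d$ lies in the attracting locus $\cM_d^+$ of $\lambda$.

Pick a node with $d_j>0$. Let $Y$ be the smooth moduli space of rank $d$ representations of $Q$ with a generating vector at $j$. It has dimension $d_j-\chi(d,d)$. The map $Y\to\cM_d$ is projective, with fiber $\mathbb P^{d_j-1}$ over the simple locus. By the decomposition theorem, $H_c(\phi S_d)\otimes\mathbb L^{(d_j-1)/2}$ is a summand of $H_c(Y^+,\phi\,\IC_Y)$, where $Y^+$ is the preimage of $\cM^+_d$.

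The $\lambda$-fixed critical points of $Y$ are isolated and reduced \cite{MoRe}. By hyperbolic localization \cite[\S4]{Des}, \cite{Des2}, $H_c(Y^+,\phi\,\IC_Y)$ is an iterated extension of pieces $\mathbb L^{(n_+-n_-)/2}$, one for each of these points. Here $n_\pm$ count the tangent directions of $Y$ with positive and negative weight.

The tangent directions of weight zero are even in number. Indeed, the Hessian is nondegenerate on them, and in the grading by a perfect matching it pairs degree $m$ with degree $1-m$. So $n_+-n_-\equiv\dim Y$ modulo $2$. We conclude that $H^k_c(\phi S_d)$ is pure of weight $k$, and vanishes unless
\begin{equation}\label{parity}
k\equiv\chi(d,d)+1\pmod 2 .
\end{equation}

For a single strip $d=\beta^\nu_l$, equations \eqref{asym} and \eqref{split} show that $\Omega_S(d)$ contains an odd power of $y$. So $\chi(d,d)$ is even for each strip. On the kernel of $\langle\,,\rangle$, the function $\chi(d,d)$ is additive modulo $2$. It is therefore even for every sum of strips, and \eqref{positive} follows.

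\subsection{What Does the Coulomb Routine Count?}

\begin{proof}[Proof of the Theorem]
As $\Omega_C$ is symmetric, \eqref{split} says that $\Omega_S$ and $\DT$ have the same antisymmetric part on $\cZ$. By \eqref{positive}, this part determines $\Omega_S$. Equations \eqref{asym} and \eqref{D0} then give \eqref{main1}.

So $\DT$ is the symmetric polynomial $\Omega_C$, plus a polynomial in positive powers of $-y$ with nonnegative coefficients. Its common part is $\Omega_C$, which is \eqref{main2}. The value at $n\delta$ follows from \eqref{D0}.
\end{proof}

The proof also gives a way to compute $\cI$ with no multi-center equations. By Proposition \ref{decay} and Lemma \ref{unique}, $\cI(d;\theta)$ for $d\ne e_j$ is the unique symmetric Laurent polynomial that makes the coefficient of $x^d$ in \eqref{B} of order $y^{-2}$.

Take local $\mathbb P^2$, with triple arrows $1\to2\to3\to1$, and let $\theta_1>\theta_2>0>\theta_3$ sum to zero. The two-node states below $\delta$ are $e_1+e_2$ and $e_2+e_3$, each with index $y^2+1+y^{-2}$. With $u=1/(y-y^{-1})$,
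\begin{equation}
u^{-1}B_\delta=\cI(\delta)+2u(y^2+1+y^{-2})-u^2y^3=\cI(\delta)+y+O(y^{-1}).
\end{equation}
This forces $\cI(\delta)=-y-y^{-1}$, which is the $L^2$ cohomology found in Ref.~\cite{DGY}.

\section{Summary}

For toric $D=5$ theories of positive rank, the common part of the DT spectrum is built from the nodes alone. In particular, it depends on the quiver with superpotential only through the pairing $\langle\,,\rangle$. The hypothesis on quiver invariants made in Ref.~\cite{DGY} thus holds for this index at all KK levels. It holds as well for magnetic and instanton charges, and outside the weak coupling chamber. The terms discarded by the common part are exactly the remaining single-center indices \eqref{main1}.

The condition $r\ge1$ cannot be dropped. For the conifold the pairing vanishes, so $\Omega_C$ sees only the two nodes. Yet $\DT(n\delta+e_j)=1$ for all $n\geq0$; see Ref.~\cite[\S5]{MP}.

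We have taken the common part as the definition of $\cI$. We have not shown analytically that it counts the normalizable wavefunctions of the gauged quantum mechanics. Nor have we treated non-toric geometries, such as the higher del Pezzo surfaces. Sections \ref{coulomb} and \ref{higgs} and Lemma \ref{bound} use no toric input, so what is needed there is a substitute for Lemma \ref{lattice} and Section \ref{towers}.

\appendix

\section{Collinear Centers in a Repulsive Potential}\label{appA}

Fix real numbers $\alpha_{ij}=-\alpha_{ji}$ and $c_i$, and masses $m_i>0$. For an interval $P\subset\{1,\dots,n\}$ put
\[
\kappa(P)=\sum_{i<j\text{ in }P}\alpha_{ij},\qquad m(P)=\sum_{i\in P}m_i,\qquad\mu(P)=\frac1{m(P)}\sum_{i\in P}c_i .
\]
Let $F(P)$ be the signed count for the potential \eqref{V} of the centers in $P$, with constants $c_i-m_i\mu(P)$. In Section \ref{coulomb}, $m_i=|\alpha_i|$.

Assume that $\kappa(P)\ne0$ when $|P|\ge2$. Take the $c_i$ generic, so that distinct intervals have distinct slopes and, by Sard's theorem, all these critical points are nondegenerate.

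\begin{lemma}\label{degree}
Sum over the divisions of $\{1,\dots,n\}$ into consecutive intervals to form
\begin{equation}\label{D}
D=\sum_{\substack{P_1<\dots<P_k\\ \mu(P_1)>\dots>\mu(P_k)}}(-1)^kF(P_1)\cdots F(P_k).
\end{equation}
Then $D$ is independent of the $c_i$, and it vanishes if $\sum_{i<j}\alpha_{ij}>0$.
\end{lemma}

\begin{proof}
On $z_1<\dots<z_n$, and for $t\ge0$, consider
\begin{equation}
V_t=-\sum_{i<j}\alpha_{ij}\log(z_j-z_i)-\sum_i\big(\tfrac12m_iz_i^2+tc_iz_i\big).
\end{equation}
Let an interval $P$ have center of mass $Z_P$, diameter $\ell$, and distance $g$ from the other centers. At a critical point, the equation $\sum_{i\in P}(z_i-Z_P)\partial_iV_t=0$ reads
\begin{equation}\label{virial}
\kappa(P)=O(\ell/g)+O(\ell^2)+O(t\ell).
\end{equation}

Let $t$ be bounded. Applying \eqref{virial} to a maximal collapsing interval shows that the gaps between centers are bounded below. The logarithmic forces are then bounded, and so the equations bound the $z_i$. The critical points thus stay in a compact set, and the degree of $\nabla V_t$ is independent of $t$.

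At $t=0$ the degree does not involve the $c_i$. Moreover, $\sum_i z_i\partial_iV_0=0$ gives $\sum_{i<j}\alpha_{ij}=-\sum_im_iz_i^2$. So the degree vanishes when the left side is positive.

It remains to show that the degree is $D$. Take critical points with $t\to\infty$. By \eqref{virial}, the gaps are bounded below by a multiple of $1/t$. Along a subsequence, the centers split into intervals of diameter $O(1/t)$, whose mutual distances are much larger than $1/t$. The forces between intervals are $o(t)$. Summing the equations over $P$ therefore gives $Z_P/t\to-\mu(P)$. So the slopes decrease, and the intervals are at distances of order $t$.

Use the coordinates $Z_P/t$ and $t(z_i-Z_P)$. After positive rescaling, the equations converge locally in $C^1$ to a decoupled system. For each $P$, it consists of $-m(P)(Z_P/t+\mu(P))=0$ and the equations counted by $F(P)$. The latter have finitely many solutions, since $\kappa\neq0$ forbids collisions and distinct slopes forbid escape.

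By the implicit function theorem, each solution of the limiting system gives exactly one critical point at large $t$. Each center of mass contributes a sign $-1$. The total is \eqref{D}.
\end{proof}

\section{An Isoperimetric Inequality on the Tiling}\label{appB}

We prove Lemma \ref{lattice}. Fix a Euclidean metric on the homology plane. Let $\pi R_a$ be the angle between the classes of the two zigzags through $a$. For a geometrically consistent tiling, this is an anomaly-free $R$-charge with $0<R_a<1$ \cite{KeS,HV}.

Let $\ell$ be a linear form that vanishes on no zigzag class. Stretching the metric along $\ell$ gives, in the limit, an anomaly-free $R$-charge $R^\ell$. It equals $1$ if $\ell$ has opposite signs on the two zigzags, and $0$ otherwise.

The boundary of $\sum_jd_j\cdot(\text{tile }j)$ is a nonzero, null-homologous cycle on the edges of the tiling. Write it, without cancellation, as a sum of oriented simple closed curves $\gamma_1,\dots,\gamma_m$. Put $\omega(\gamma)=\sum_{a\in\gamma}(1-R_a)$. For any anomaly-free $R\le1$,
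\begin{equation}\label{iso}
q_R(d)=\frac12\sum_a(1-R_a)(d_{s(a)}-d_{t(a)})^2\ \ge\ \frac12\sum_k\omega(\gamma_k).
\end{equation}
A similar estimate by level sets is used for $\mathbb F_1$ in Ref.~\cite{Xing}.

\subsubsection*{Some curve is not contractible}

Let $\gamma_1$ have class $h\ne0$, and use $R^\ell$ with $\ell$ close to $h\wedge\cdot\,$. The cycle $\eta=\frac12\sum_Z{\rm sgn}\,\ell(Z)\,Z$ in $Q$ has coefficients $|\eta_a|=1-R^\ell_a$. So $\omega(\gamma_k)\ge|\gamma_k\cdot\eta|$.

Now $|\gamma_1\cdot\eta|=\frac12\sum_Z|h\wedge Z|$ is the width of $\Delta$ along a nonzero integral linear function. It is at least $2$, because $\Delta$ has an interior lattice point. Since $\sum_k\gamma_k\cdot\eta=0$, the other curves together contribute at least $2$ as well. Hence $q_{R^\ell}(d)\ge2$.

\subsubsection*{All curves are contractible}

Use $R$ with $0<R_a<1$. Let $\gamma$ bound a disk with $n_2$ tiles, $n_1$ interior edges and $n_0$ interior vertices, so that $n_2-n_1+n_0=1$. Sum the anomaly condition over these tiles, and the face condition over these vertices. This gives
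\begin{equation}
\omega(\gamma)=2n_2-2n_1+2\sum_{a\ \rm interior}R_a=2+{\sum}'R_a,
\end{equation}
where $\sum'$ runs over the ends of interior edges that lie on $\gamma$. So $\omega(\gamma)\ge2$, with equality only for a single tile. By \eqref{iso}, $q_R(d)>1$ unless $d=n\delta\pm e_j$ with $n\ge1$.

\subsubsection*{The vectors $n\delta\pm e_j$}

For any $R$-charge $R'$, Euler's formula gives $q_{R'}(\delta)=0$. Therefore
\begin{equation}
q_{R'}(n\delta\pm e_j)=1\pm n\Big(2-\sum_{a\ni j}(1-R'_a)\Big).
\end{equation}
The bracket is affine in $R'$ and vanishes at the strictly positive charge $R$. If it does not vanish identically, it takes both signs near $R$, and we are done.

Let $I$ be a matching at an interior point. Let $U$ be the set of nodes from which a nonempty path avoiding $I$ leads to $j$. By \eqref{acyclic}, $j\notin U$. The $R$-charge
\[
R'_a=2\big(1_I(a)+1_U(s(a))-1_U(t(a))\big)
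\]
is nonnegative, and it is at least $2$ on every arrow into $j$. These are half of the arrows at $j$, so the bracket is at least $2$. \qed

\section{The BPS Sheaf of $n$ D0 Branes}\label{appC}

Davison \cite[Theorem 5.1]{Dav} showed that the BPS sheaf of $\Tr X_1[X_2,X_3]$ is the normalized constant sheaf on the small diagonal $\C^3$. Toda \cite[Lemma 3.2]{Toda} extended this to sheaves on a Calabi-Yau threefold. We check that the same holds for the tiling superpotential.

\subsubsection*{Stable modules}

The universal module gives a derived equivalence between $\cX$ and $J$ that takes $\mathcal O_p$ to $M_p$ \cite{IU2}. Suppose that a stable module $M$ of rank $n\delta$ is not one of the $M_p$. By stability and Serre duality, ${\rm Ext}^k(M,M_p)$ vanishes unless $k=1,2$.

As in Ref.~\cite{BKR}, $M$ then corresponds to a shifted sheaf of homological dimension at most one, supported in a fiber of $\cX\to\cX_0$. Its support is thus a divisor over the apex, and its Hilbert polynomial is quadratic. But a nilpotent module of rank $n\delta$ has the class of $n$ points. This is a contradiction, so the polystable modules are sums of the $M_p$.

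\subsubsection*{Separated branes}

Let $M'$ and $M''$ be nonzero and polystable, with disjoint supports in $\cX$. The groups ${\rm Ext}^1_J$ between them vanish. So the Hessian of $\Tr W$ is nondegenerate on the off-diagonal blocks of a slice at $M'\oplus M''$.

By Thom-Sebastiani, the direct image of the vanishing cycles of the stack is locally an external product. By Theorem A of Ref.~\cite{DM}, such direct images lie in perverse degrees at least one, and the BPS sheaf is the part of degree one. The product lies in degrees at least two. Hence the BPS sheaf vanishes near $M'\oplus M''$.

\subsubsection*{Coincident branes}

Let $p$ be a torus-fixed point of $\cX$, and let $\Gamma$ consist of the arrows that are nonzero on $M_p$. By Ref.~\cite[\S4]{IU1}, $\Gamma$ is connected and lifts to the plane. The toric chart $\C^3$ at $p$ is the locus where its arrows are nonzero. The edges dual to the other arrows are either isolated, or lie on three chains joining one black and one white vertex, as in the tiling of $\C^3$.

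Consider the representations of rank $n\delta$ on which all arrows of $\Gamma$ are invertible. The upper level sets of the rank vector of a subrepresentation support submodules of $M_p$. So these representations are semistable, and they form a saturated open set.

Gauge a spanning tree of $\Gamma$ to the identity. Each bounded region of $\Gamma$ contains one isolated edge $a$. It contributes $\Tr a(P_a-P_a')$ to the superpotential, where $P_a$ and $P'_a$ are the paths in $\Gamma$ around that region. The loops around the regions freely generate $\pi_1(\Gamma)$. So we may use $u_a=1-P_a'P_a^{-1}$ as coordinates in place of the remaining arrows of $\Gamma$, and $v_a=P_aa$ in place of $a$. The contribution becomes $\Tr u_av_a$.

A shift of the $v_a$ removes the $u$-dependence of all other terms. What remains is the superpotential of $\C^3$ with mass terms along the three chains, and these split off by the usual linear shifts. Altogether,
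\begin{equation}
\Tr W=\Tr X_1[X_2,X_3]+\sum_l\Tr u_lv_l .
\end{equation}
The quadratic terms do not change the vanishing cycles. By Davison's theorem, the BPS sheaf is the normalized constant sheaf on each toric chart. These charts cover $\cX$, which is simply connected, and the claim follows. \qed

\end{document}
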